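# Competitive exclusion in hybrid models of chemostat: the multi-species Crump–Young model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Crump–Young chemostat with any number of species and resources. Cell numbers are jump processes and concentrations follow differential equations. When no species is removed faster than the medium is diluted, we couple the community with independent monocultures so that every species stays below its own monoculture at all times.

We deduce a competitive exclusion principle that holds in every volume. Conditionally on non-extinction, the law of the community converges exponentially fast to a quasi-stationary distribution carried by one-species states. The winner need not have the lowest break-even concentration.

The condition on the removal rates is sharp. For every removal rate larger than the dilution rate, we construct two competitors that survive longer together than either does alone.

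**Contents.** 1. Introduction. 2. Main results. 3. Proof of Theorem 2.2. 4. Proof of Corollary 2.3. 5. Proofs of Theorem 2.5 and Proposition 2.6. A. Classical and simple results on the process. B. Theorems of [He93] and [Nu81].

## 1 Introduction

The best known theorem on the differential equations of the chemostat is the competitive exclusion principle. If several species with increasing growth rates compete for one substrate and are removed at the dilution rate, the one with the lowest break-even concentration eliminates the others [HHW77, SW95, RV19]. With several resources, stable coexistence is possible, see for instance [CJM14]. These statements describe infinite populations. A finite population eventually dies out, and the corresponding question is which species are found in the vessel at a late time, given that it is not empty.

We answer this question for the piecewise deterministic Markov process of Crump and O'Young [CY79], with $d$ species and $m$ resources. The state $Z_t=(X_t,S_t)$ consists of the cell numbers $X_t\in\mathbb N^d$ and the concentrations $S_t\in\mathbb R_+^m$. Species $i$ grows through a finite set $\mathcal P_i$ of pathways. Pathway $p$ produces cells at the per capita rate $\mu_p(S_t)$ and uses the vector $k_p\in\mathbb R_+^m$ of resources per cell produced. With $b_i=\sum_{p\in\mathcal P_i}\mu_p$, the mechanisms are:

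- *division*: $X^i$ increases by one at rate $b_i(S_t)X^i_t$;
- *removal*: $X^i$ decreases by one at rate $D_iX^i_t$;
- *resource dynamics*: for a dilution rate $D$ and an input $s^{\rm in}$,

$$S'_t=D(s^{\rm in}-S_t)-\sum_iX^i_t\sum_{p\in\mathcal P_i}\mu_p(S_t)\,k_p .\tag{1}$$

The generator is therefore

$$\begin{aligned}\mathcal Lf(x,s)={}&\Big[D(s^{\rm in}-s)-\sum_ix_i\sum_{p\in\mathcal P_i}\mu_p(s)k_p\Big]\cdot\nabla_sf(x,s)\\&+\sum_ix_i\Big[b_i(s)\big(f(x+e_i,s)-f(x,s)\big)+D_i\big(f(x-e_i,s)-f(x,s)\big)\Big].\end{aligned}$$

The original model has $d=m=1$, one pathway and $D_1=D$. One pathway using several resources describes essential resources. Several one-resource pathways describe substitutable resources, as in [CJM14]. A vessel of volume $n$ is obtained by replacing $k_p$ with $k_p/n$.

For one species and one resource, quasi-stationary distributions (QSD) were constructed in [CMMS13]. Cloez and Fritsch [CF22] proved uniqueness in a weighted class and exponential convergence in total variation. They assume that a lone cell divides faster than it is washed out, at the substrate equilibrium it imposes. Their proof makes the process hit prescribed points, which is specific to a one-dimensional substrate.

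We know of no result on the composition of a conditioned chemostat community. The closest works concern direct competition. For two-type Lotka–Volterra diffusions, Cattiaux and Méléard [CM10] related conditional coexistence to a comparison of principal eigenvalues. Champagnat, Diaconis and Miclo [CDM12] excluded it for finite two-type chains close to neutrality.

Competition through a resource has no evident monotonicity. A larger population draws the substrate lower and then divides more slowly, so division rates cannot be ordered along a coupling. Our main observation is that an order appears when potential cells receive their removal times at time zero, before they are born. This construction is a variant of the random time change [EK86, Chapter 6], in the spirit of Sellke's construction [Se83] and of the Poisson levels of [KR11]. It shows that competitors never help a species with $D_i\le D$. We also show that they can help as soon as $D_i>D$.

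The convergence of monocultures, which we need as an ingredient, is obtained by the classical Doeblin–Fortet method [He93]. Related Wasserstein estimates are proved in [CSV23] for bounded state spaces and Lipschitz killing rates.

Section 2 states the results. Section 3 reduces the exclusion principle to three properties and then establishes them. Section 4 identifies the Yaglom limits and the QSD. Section 5 deals with large volumes and contains the counterexample. Elementary estimates, and the two spectral theorems that we use, are collected in the appendices.

## 2 Main results

The following assumption is in force throughout. Let $R_p=\{r:\ k_{p,r}>0\}$ be the set of resources used by pathway $p$.

**Assumption 2.1.** The numbers $D$, $D_i$, $s^{\rm in}_r$ are positive, and the sets $\mathcal P_i$, $R_p$ are non-empty. Moreover:

1. $\mu_p$ is locally Lipschitz and non-decreasing in each variable. It depends only on $(s_r)_{r\in R_p}$, and it is positive if and only if all these coordinates are positive.
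2. Two pathways of the same species use disjoint sets of resources.

Different species may share resources in any way.

Fix $\bar s\ge s^{\rm in}$. The box $\mathcal S=\prod_r[0,\bar s_r]$ is invariant, and any initial concentration is covered by a suitable choice of $\bar s$. We write $z=(x,s)\in\mathbb N^d\times\mathcal S$, and $|\cdot|$ is the $\ell^1$ norm. For a non-empty set $I$ of species, let

$$T_i=\inf\{t:X^i_t=0\},\qquad T_I=\min_{i\in I}T_i,\qquad T_{\rm Ext}=\max_iT_i,$$

and let $E_I=\{z:\ x_i\ge1\iff i\in I\}$. The *monoculture* of species $i$ is the process started in $E_i:=E_{\{i\}}$. A QSD is a probability measure $\xi$ on $\{x\neq0\}$ such that $\mathbb P_\xi(Z_t\in\cdot\mid T_{\rm Ext}>t)=\xi$ for all $t$. For $\rho>1$, set

$$|f|_\rho=\sup_{x,s}\frac{|f(x,s)|}{\rho^{|x|}},\qquad\|f\|_\rho=|f|_\rho+\sup_{x,\ s\ne\hat s}\frac{|f(x,s)-f(x,\hat s)|}{\rho^{|x|}\,|s-\hat s|}.$$

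**Theorem 2.2 (Competitive exclusion).** *Assume that $D_i\le D$ for all $i$. For each species $i$ there exist*

- *a number $\lambda_i\in(0,D_i]$ and a QSD $\pi_i$ carried by $E_i$, with finite exponential moments, both determined by the monoculture of $i$;*
- *a function $H_i\ge0$, positive exactly on $\{x_i\ge1\}$,*

*with the following property. For every $\rho>1$ there exist $C,\omega>0$ such that, for all $z$, $t$, $f$ and $I$,*

$$\Big|e^{\lambda_it}\,\mathbb E_z\big[f(Z_t)\mathbf 1_{T_i>t}\big]-H_i(z)\,\pi_i(f)\Big|\le C\,\|f\|_\rho\,\rho^{|x|}e^{-\omega t},\tag{2}$$

$$\mathbb P_z(T_I>t)\le C\rho^{|x|}\exp\Big(-t\sum_{i\in I}\lambda_i\Big).\tag{3}$$

Thus any species, conditioned on its own survival, ends up alone. This holds for any number of resources, even when the deterministic model has a stable coexistence equilibrium. The exponent in (3) is attained when the species share no resource, since they are then independent.

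**Corollary 2.3.** *Assume that $D_i\le D$ for all $i$. Let $\xi$ be a law on $\{x\ne0\}$ with $\xi(|x|)<\infty$. Among the species such that $\xi(x_i\ge1)>0$, let $I_\xi$ be the set of those with the smallest $\lambda_i$. Then, weakly,*

$$\lim_{t\to\infty}\mathbb P_\xi(Z_t\in\cdot\mid T_{\rm Ext}>t)=\frac{\sum_{i\in I_\xi}\xi(H_i)\,\pi_i}{\sum_{i\in I_\xi}\xi(H_i)}.$$

*If $\xi$ has an exponential moment, the convergence is exponentially fast on bounded Lipschitz functions. The QSD with finite mean are exactly the convex combinations of measures $\pi_i$ having the same $\lambda_i$.*

These results rest on a pathwise comparison.

**Theorem 2.4 (Domination by independent monocultures).** *The community started from $(x,s)$ can be coupled with $d$ independent monocultures $(\tilde X^i,\tilde S^i)$, started from $(x_i,s)$, in such a way that almost surely*

$$X^i_t\le\tilde X^i_t\qquad\text{for all }t\ge0\text{ and all }i\text{ such that }D_i\le D .$$

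*This remains true if the monocultures are given larger $x_i$, $s$, $s^{\rm in}$ or $\mu_p$, or smaller $k_p$ with the same supports.*

In particular, when $D_i\le D$, the rate $\lambda_i$ is non-increasing in the growth rates, in the input and in the volume.

The monoculture rates $\lambda_i$ exist for all removal rates (Proposition 3.2). The condition $D_i\le D$ is nevertheless sharp.

**Theorem 2.5.** *Let $\delta>D>0$. There exist a community of two species and two resources with $D_1=D_2=\delta$, and a state $z$, such that*

$$\liminf_{t\to\infty}\frac1t\log\mathbb P_z(T_1\wedge T_2>t)>-\min(\lambda_1,\lambda_2)$$

*and*

$$\limsup_{t\to\infty}\mathbb P_z(T_1\wedge T_2>t\mid T_{\rm Ext}>t)>0 .$$

Even in the most classical setting, conditioning can select another species than the deterministic model does. Recall that the break-even concentration of species $i$ solves $\mu_i(s)=D$, and that a Monod rate has the form $as/(b+s)$.

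**Proposition 2.6.** *Let $m=1$, $D_i=D$ and $k_i=k/n$. If $\mu_i(s^{\rm in})>D$, then*

$$0<\liminf_{n\to\infty}\frac{-\log\lambda_i}n\le\limsup_{n\to\infty}\frac{-\log\lambda_i}n\le\frac{s^{\rm in}}k\log\frac{\mu_i(s^{\rm in})}D .\tag{4}$$

*Consequently, for every Monod species $2$ with $\mu_2(s^{\rm in})>D$, there is a Monod species $1$ with a strictly lower break-even concentration such that $\lambda_2<\lambda_1$ for all large $n$.*

For such a pair, species 1 wins in the differential equations and species 2 wins in Corollary 2.3.

**Remark 2.7.** Estimate (2) gives convergence in total variation for the cell numbers, and weak convergence for the concentrations. For $d=m=1$ this topology is weaker than that of [CF22], but their growth condition is not needed. Total variation convergence of $Z_t$ fails in general. For one pathway with $k_p=(1,1)$ and $s^{\rm in}_1=s^{\rm in}_2$, we have $S^1_t-S^2_t=e^{-Dt}(s_1-s_2)$, while the QSD is carried by the diagonal.

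The example in Theorem 2.5 uses two resources. We do not settle whether exclusion holds for a single resource when $D_i>D$.

## 3 Proof of Theorem 2.2

Fix $\rho>1$ and let $V(x)=\rho^{|x|}$. The constants $C,\omega>0$ may change from line to line and do not depend on $t$, $z$ or $f$. For $z\in E_I$, define

$$M^I_tf(z)=\mathbb E_z[f(Z_t)\mathbf 1_{T_I>t}],$$

and write $M^i_t$ when $I=\{i\}$. Set $D_*=\min(D,D_1,\dots,D_d)$, $\kappa=\min_p|k_p|$ and $A=D|\bar s|/(D_*\kappa)$. The proof uses three properties.

1. *Bound on moments.* For all $\theta,t\ge0$,
$$\mathbb E_z\big[(1+\theta)^{|X_t|}\big]\le e^{A\theta}\,(1+\theta e^{-D_*t})^{|x|}.\tag{BM}$$

2. *Domination by independent monocultures*, that is, Theorem 2.4.

3. *Convergence of monocultures.* There exist $\lambda_i\in(0,D_i]$, a QSD $\pi_i$ on $E_i$ with finite exponential moments, and a function $0<h_i\le CV$ on $E_i$, such that $M^i_th_i=e^{-\lambda_it}h_i$ and
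$$\big|e^{\lambda_it}M^i_tf-\pi_i(f)h_i\big|\le C\|f\|_\rho\,Ve^{-\omega t}.\tag{CM}$$

We first show that they are sufficient. The first is Lemma A.2, and the other two are proved in Sections 3.2 and 3.3.

### 3.1 Sufficient conditions for the proof of Theorem 2.2

By (CM) with $f=V$ and by (BM), the monocultures satisfy

$$\mathbb E\big[\rho^{\tilde X^i_t}\mathbf 1_{\tilde X^i_t\ge1}\big]\le C\rho^{x_i}e^{-\lambda_it},\qquad\mathbb E\big[\rho^{\tilde X^i_t}\big]\le C\rho^{x_i}.$$

Domination and independence then give

$$\mathbb E_z\big[V(X_t)\mathbf 1_{T_I>t}\big]\le CV(x)\exp\Big(-t\sum_{i\in I}\lambda_i\Big),\tag{5}$$

which contains (3).

Fix $i$ and let $\lambda_0=\min_j\lambda_j>0$. Let $B_u$ be the event that species $i$ and at least one other species are alive at time $u$. Thus $\{T_i>u\}$ is the disjoint union of $B_u$ and $\{Z_u\in E_i\}$. For $u\le t$, the Markov property and two applications of (5) yield

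$$\begin{aligned}\mathbb E_z\big[V(X_t)\mathbf 1_{T_i>t}\mathbf 1_{B_u}\big]&\le Ce^{-\lambda_i(t-u)}\,\mathbb E_z\big[V(X_u)\mathbf 1_{B_u}\big]\\&\le CV(x)\,e^{-\lambda_it-\lambda_0u}.\end{aligned}\tag{6}$$

Set $a_u(z)=e^{\lambda_iu}\,\mathbb E_z[h_i(Z_u)\mathbf 1_{Z_u\in E_i}]$. Since $h_i$ is an eigenfunction, (6) shows that for $u\le t$,

$$0\le a_t(z)-a_u(z)=e^{\lambda_it}\,\mathbb E_z\big[h_i(Z_t)\mathbf 1_{Z_t\in E_i}\mathbf 1_{B_u}\big]\le CV(x)e^{-\lambda_0u}.$$

Hence $a_u$ increases to a limit $H_i$, and $H_i-a_u\le CVe^{-\lambda_0u}$. If $x_i=0$, then $H_i(z)=0$. If $x_i\ge1$, then $H_i(z)\ge a_1(z)>0$ by Lemma A.3.

On $\{Z_u\in E_i\}$ the process is a monoculture after time $u$. By (CM) and (5),

$$\Big|e^{\lambda_it}\,\mathbb E_z\big[f(Z_t)\mathbf 1_{T_i>t}\mathbf 1_{Z_u\in E_i}\big]-\pi_i(f)\,a_u(z)\Big|\le C\|f\|_\rho V(x)\,e^{-\omega(t-u)}.$$

Combining this with (6) and taking $u=t/2$ proves (2).

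### 3.2 Domination by independent monocultures

We prove Theorem 2.4. For each $i$ and each $p\in\mathcal P_i$, let $N_p$ be a Poisson point measure on $(0,\infty)^2$ with intensity $dc\otimes D_ie^{-D_i\tau}d\tau$. Let $(\tau_{i,j})_{j\ge1}$ be exponential variables of parameter $D_i$. All these objects are independent. We complete (1) with the equations

$$X^i_t=\sum_{j\le x_i}\mathbf 1_{\tau_{i,j}>t}+\sum_{p\in\mathcal P_i}N_p\big((0,\Gamma_p(t)]\times(t,\infty)\big),\tag{7}$$

$$\Gamma_p(t)=\int_0^te^{D_iu}\mu_p(S_u)X^i_u\,du .\tag{8}$$

A point $(c,\tau)$ is a potential cell. It is examined when the clock $\Gamma_p$ reaches $c$, and it is born if its removal time $\tau$ has not yet passed.

**Lemma 3.1.** *The system (1), (7), (8) has a unique solution for all times, and $(X,S)$ is the Markov process with generator $\mathcal L$.*

*Proof.* Between two events (examinations or removals), $X$ is constant and $(S,\Gamma)$ solves a locally Lipschitz differential equation. This defines the solution from one event to the next. Integrating (1) gives

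$$|k_p|\int_0^t\mu_p(S_u)X^i_u\,du\le|s|+tD|s^{\rm in}| .$$

So $\Gamma_p(t)$ is bounded by a deterministic constant, and finitely many events occur before time $t$.

The abscissae of $N_p$ form a Poisson process of rate one, marked by independent exponential ordinates. After each event, given the points examined so far, the distances from the clocks to the next abscissae are independent standard exponential variables. The ordinates of the unexamined points keep their initial law. Points of $N_p$ are therefore examined at rate $\Gamma_p'(t)=e^{D_it}\mu_p(S_t)X^i_t$.

A point examined at time $t$ is born with probability $e^{-D_it}$. In that case its lifetime $\tau-t$ is exponential with parameter $D_i$ and independent of the past. Hence pathway $p$ produces cells at rate $\mu_p(S_t)X^i_t$, and these cells have independent exponential lifetimes. ∎

*Proof of Theorem 2.4.* Build the monoculture of species $i$ by the same equations, from the same $(N_p)_{p\in\mathcal P_i}$ and $(\tau_{i,j})_j$. Denote its variables and its parameters with a tilde. The monocultures are independent, because they use disjoint parts of the randomness. Fix $i$ with $D_i\le D$. By (7), it suffices to show that $\Gamma_p\le\tilde\Gamma_p$ for all $p\in\mathcal P_i$.

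Let $J_p(t)=\int_0^te^{-D(t-u)}\mu_p(S_u)X^i_u\,du$. An integration by parts gives

$$J_p(t)=e^{-D_it}\,\Gamma_p(t)-(D-D_i)\int_0^te^{-D(t-u)-D_iu}\,\Gamma_p(u)\,du,\tag{9}$$

and the same identity holds for $\tilde J_p$. Let $s(t)=s^{\rm in}+e^{-Dt}(s-s^{\rm in})$, and let $r\in R_p$. Dropping the consumption of the competitors in (1), we get

$$S^r_t\le s_r(t)-k_{p,r}J_p(t).$$

In the monoculture, $p$ is the only pathway that consumes $r$, so

$$\tilde S^{i,r}_t\ge s_r(t)-k_{p,r}\tilde J_p(t).$$

Put $\Delta_p=(\Gamma_p-\tilde\Gamma_p)^+$. Since $D-D_i\ge0$, identity (9) shows that

$$\Delta_p(t)>0\quad\Longrightarrow\quad S^r_t-\tilde S^{i,r}_t\le k_{p,r}\,(D-D_i)\int_0^t\Delta_p(u)\,du\quad\text{for all }r\in R_p.\tag{10}$$

Let $t_0$ be the supremum of the times up to which all the $\Delta_p$, $p\in\mathcal P_i$, vanish. Suppose that $t_0<\infty$. By continuity $\Delta_p(t_0)=0$, so $X^i_{t_0}\le\tilde X^i_{t_0}$ by (7). Both cell numbers are constant on some interval $[t_0,t_1]$ with $t_1>t_0$. On this interval,

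$$\Gamma_p'-\tilde\Gamma_p'\le e^{D_it}X^i_t\,\big(\mu_p(S_t)-\mu_p(\tilde S^i_t)\big)^+ .$$

The function $\mu_p$ is Lipschitz and non-decreasing, and it depends only on the resources in $R_p$. So (10) gives $\Delta_p'(t)\le L\int_{t_0}^t\Delta_p$ almost everywhere on $[t_0,t_1]$, for some finite random $L$. Gronwall's lemma yields $\Delta_p=0$ on $[t_0,t_1]$, which contradicts the definition of $t_0$. ∎

### 3.3 Convergence of monocultures

Property (CM) is the case $I=\{i\}$ of the next statement, which puts no condition on the removal rates. The statement also describes a community conditioned to keep all its species, for instance when $m=1$.

**Proposition 3.2.** *Assume that $I$ is a singleton, or that every pathway of every species of $I$ uses a single resource. There exist $\lambda_I\in(0,\sum_{i\in I}D_i]$, a probability measure $\pi_I$ on $E_I$ and a function $h_I>0$ on $E_I$ such that*

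$$\pi_IM^I_t=e^{-\lambda_It}\pi_I,\qquad M^I_th_I=e^{-\lambda_It}h_I .$$

*For every $\rho>1$, both $\pi_I(V)$ and $\|h_I\|_\rho$ are finite, and*

$$\big|e^{\lambda_It}M^I_tf-\pi_I(f)h_I\big|\le C\|f\|_\rho\,Ve^{-\omega t}.$$

We drop the index $I$. Let $\mathcal B$ be the Banach space of complex functions on $E_I$ with $\|f\|_\rho<\infty$. Write $\rho=1+\theta$, choose $\theta<\theta_1<\theta_2:=\theta e^{D_*}$, and set $\rho_1=1+\theta_1$. By (BM),

$$|M_tf|_\rho\le C|f|_\rho\quad(t\ge0),\qquad|M_tf|_\rho\le C|f|_{\rho_1}\quad(t\ge1).\tag{11}$$

By Lemma A.1, two solutions of (1) driven by the same path $X$ satisfy

$$|S_t-\hat S_t|\le Ke^{-Dt}|s-\hat s|.\tag{12}$$

**Lemma 3.3.** *For every $t\ge1$ there is a constant $C_t$ such that*

$$\|M_tf\|_\rho\le Ke^{-Dt}\,|M_tV|_\rho\,\|f\|_\rho+C_t\,|f|_{\rho_1}.$$

*Proof.* Couple the processes started from $(x,s)$ and $(x,\hat s)$ as follows. As long as $X=\hat X$, removals are simultaneous, and simultaneous divisions of species $i$ occur at rate $X^i\min(b_i(S),b_i(\hat S))$. Let $\tau$ be the first division that occurs in only one copy. After $\tau$ the copies evolve independently. By (12), the rate of $\tau$ at time $u$ is at most $C|X_u|\,|s-\hat s|$.

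By (12) again, the event $\{\tau>t\}$ contributes at most

$$Ke^{-Dt}|s-\hat s|\,\|f\|_\rho\,M_tV(x,s)$$

to $|M_tf(x,s)-M_tf(x,\hat s)|$.

At time $\tau$, each copy has at most $|X_{\tau-}|+1$ cells. By (BM), the event $\{\tau\le t\}$ therefore contributes at most

$$C|f|_{\rho_1}|s-\hat s|\int_0^t\mathbb E_{(x,s)}\Big[|X_u|\big(1+\theta_1e^{-D_*(t-u)}\big)^{|X_u|+1}\Big]du .$$

Since $\theta_1<\theta_2$, the quantity in brackets is at most $C_t(1+\theta_2e^{-D_*(t-u)})^{|X_u|}$. By (BM), its expectation is at most $C_t(1+\theta_2e^{-D_*t})^{|x|}\le C_tV(x)$. Adding the second bound of (11) completes the proof. ∎

The number $|M_jV|_\rho$ is the operator norm of $M_j$ for $|\cdot|_\rho$. We may thus define $\lambda$ by

$$e^{-\lambda}=\lim_{j\to\infty}|M_jV|_\rho^{1/j}.$$

One initial cell of each species survives up to time $j$ with probability $\exp(-j\sum_{i\in I}D_i)$, so $\lambda\le\sum_{i\in I}D_i$.

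Since $V\in\mathcal B$, the spectral radius of $M_1$ on $\mathcal B$ is at least $e^{-\lambda}$. By the Arzelà–Ascoli theorem and $\rho<\rho_1$, bounded subsets of $\mathcal B$ are totally bounded for $|\cdot|_{\rho_1}$. Lemma 3.3 and Theorem B.1 then show that the essential spectral radius is at most $e^{-\lambda-D}$. The spectral values of maximal modulus are therefore eigenvalues. An eigenvalue has modulus at most $e^{-\lambda}$ by the definition of $\lambda$, so the spectral radius equals $e^{-\lambda}$.

Theorem B.2 provides a non-zero $h\ge0$ in $\mathcal B$ and a non-zero positive functional $\pi$ such that $M_1h=e^{-\lambda}h$ and $\pi M_1=e^{-\lambda}\pi$. By positivity and (11),

$$|\pi(f)|=e^\lambda|\pi(M_1f)|\le C|f|_{\rho_1}.$$

On each compact set $\{x\}\times\mathcal S$, the functional $\pi$ is a measure by the Riesz theorem. Moreover $f\mathbf 1_{|x|\le N}\to f$ for $|\cdot|_{\rho_1}$ when $f\in\mathcal B$. Hence $\pi$ is a measure with $\pi(V)<\infty$, and we normalize it to be a probability.

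The next lemma replaces irreducibility.

**Lemma 3.4.** *Let $f\in\mathcal B$ satisfy $M_1f=\zeta f$ with $|\zeta|=e^{-\lambda}$. If there is a state $z$ such that $M_j|f|(z)=0$ for all $j\ge1$, then $f=0$.*

*Proof.* Let $(x,s)\in E_I$. By Lemma A.3, the measure $M_1(z,\cdot)$ charges $\{x\}\times\mathcal S$. So there exists $\hat s$ such that $M_j|f|(x,\hat s)=0$ for all $j\ge1$.

Let $\hat S$ be the solution of (1) started from $\hat s$ and driven by $X$. The identity $f(X_j,\hat S_j)\mathbf 1_{T_I>j}=0$ is a property of the path $(X_u)_{u\le j}$, and it holds $\mathbb P_{(x,\hat s)}$-almost surely. By Lemma A.3, it also holds $\mathbb P_{(x,s)}$-almost surely. Using (12),

$$|f(x,s)|=e^{\lambda j}|M_jf(x,s)|\le K\|f\|_\rho\,|s-\hat s|\,e^{(\lambda-D)j}M_jV(x,s).$$

The right-hand side tends to $0$ by the definition of $\lambda$. ∎

*Proof of Proposition 3.2.* Lemma 3.4 shows that $h>0$ everywhere. We normalize it by $\pi(h)=1$.

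Let $x^\circ$ be the configuration with one cell of each species of $I$. By (12), the flow of (1) with $X\equiv x^\circ$ has a fixed point $s^\circ$, which attracts $\mathcal S$ uniformly. Set $z^\circ=(x^\circ,s^\circ)$. The measure $\pi$ charges $\{x^\circ\}\times\mathcal S$ by Lemma A.3, and the absence of jumps on $[0,j]$ has positive probability. Since $\pi M_j=e^{-\lambda j}\pi$, the point $z^\circ$ belongs to the support of $\pi$. Also, $M_1(z^\circ,\cdot)$ has an atom at $z^\circ$.

Let $f\ne0$ satisfy $M_1f=\zeta f$ with $|\zeta|=e^{-\lambda}$. The function $M_j|f|-e^{-\lambda j}|f|$ is continuous and non-negative, and its integral under $\pi$ is zero. Therefore

$$M_j|f|(z^\circ)=e^{-\lambda j}|f(z^\circ)|\qquad\text{for all }j\ge1.$$

By Lemma 3.4, $f(z^\circ)\ne0$. Evaluation at $z^\circ$ is thus injective on the eigenspace of $\zeta$, which has dimension one.

Next, $|M_1f(z^\circ)|=M_1|f|(z^\circ)$ is a case of equality in the triangle inequality. Because of the atom, $\zeta f(z^\circ)$ has the same argument as $f(z^\circ)$, so $\zeta=e^{-\lambda}$. There is no Jordan block, since $(M_1-e^{-\lambda})g=h$ would imply $\pi(h)=0$. Consequently,

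$$\|e^{\lambda j}M_jf-\pi(f)h\|_\rho\le Ce^{-\omega j}\|f\|_\rho .\tag{13}$$

For $u\ge0$, the function $M_uh=e^\lambda M_{1+u}h$ belongs to $\mathcal B$ and is an eigenfunction of $M_1$ for $e^{-\lambda}$. Hence $M_uh=c(u)h$, where $c$ is positive, multiplicative and locally bounded. It follows that $c(u)=e^{-\lambda u}$.

Together with (11), this extends (13) to real times in the norm $|\cdot|_\rho$. The semigroup property then gives $\pi M_t=e^{-\lambda t}\pi$. In particular, $e^{-\lambda}=\mathbb P_\pi(T_I>1)<1$, so $\lambda>0$. Finally, the limit of $e^{\lambda t}M_tf$ for bounded Lipschitz $f$ determines $(\lambda,\pi,h)$, so this triple does not depend on $\rho$ or on $\bar s$. ∎

## 4 Proof of Corollary 2.3

A monoculture with $x_i$ cells can be viewed as a community of $x_i$ identical species with one cell each. Theorem 2.4, applied to this community, and (CM) give

$$\mathbb P(\tilde X^i_t\ge1)\le Cx_i\,e^{-\lambda_it}.$$

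Applying Theorem 2.4 to the original community, we obtain, for $j\ne i$,

$$e^{\lambda_it}\,\mathbb P_z(T_i>t)\le Cx_i,\qquad e^{\lambda_it}\,\mathbb P_z(T_i\wedge T_j>t)\le Cx_i\,\mathbb P(\tilde X^j_t\ge1).\tag{14}$$

The last probability tends to $0$. For a bounded Lipschitz function $f$,

$$\Big|\mathbb E_\xi[f(Z_t)\mathbf 1_{T_{\rm Ext}>t}]-\sum_i\mathbb E_\xi[f(Z_t)\mathbf 1_{T_i>t}]\Big|\le\|f\|_\infty\sum_{i\ne j}\mathbb P_\xi(T_i\wedge T_j>t).$$

Let $\lambda_\xi$ be the common value of $\lambda_i$ on $I_\xi$. By (2), (14) and dominated convergence,

$$e^{\lambda_\xi t}\,\mathbb E_\xi[f(Z_t)\mathbf 1_{T_{\rm Ext}>t}]\longrightarrow\sum_{i\in I_\xi}\xi(H_i)\,\pi_i(f),$$

where $0<\xi(H_i)<\infty$ for $i\in I_\xi$. Dividing by the same limit for $f=1$ proves the convergence. If $\xi(\rho^{|x|})<\infty$ for some $\rho>1$, then (2) and (3) show that all the errors are exponentially small.

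A QSD with finite mean is equal to its own limit, so it has the stated form. Conversely, a convex combination of measures $\pi_i$ with the same $\lambda_i$ is a QSD, by Proposition 3.2. ∎

## 5 Proofs of Theorem 2.5 and Proposition 2.6

In this section $\bar s=s^{\rm in}$, and each species has one pathway, with rate $\mu_i$.

### 5.1 Bounds on Lyapunov functions

**Lemma 5.1.** *Let $\Phi\ge0$ be continuously differentiable in $s$, let $\tau$ be a stopping time, and let $a,\varepsilon>0$. Suppose that $\mathcal L\Phi(Z_t)\le a-\varepsilon\Phi(Z_t)$ for $t<\tau$, and that $\Phi(Z_\tau)\ge\Phi_*$ on $\{\tau<\infty\}$. If $\Phi_*\ge\max(a/\varepsilon,\,2\Phi(z))$, then*

$$\mathbb P_z(\tau>t)\ge\tfrac12e^{-at/\Phi_*}.$$

*Proof.* Let $\beta=a/\Phi_*\le\varepsilon$. Before $\tau$,

$$(\beta+\mathcal L)(\Phi_*-\Phi)\ge(\varepsilon-\beta)\Phi\ge0 .$$

The process $e^{\beta(t\wedge\tau)}(\Phi_*-\Phi(Z_{t\wedge\tau}))$ is thus a local submartingale. It is bounded above on bounded time intervals, so it is a submartingale, and it is non-positive after $\tau$. Hence $\Phi_*/2\le\Phi_*e^{\beta t}\,\mathbb P_z(\tau>t)$. ∎

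Let $Y$ be an affine function of $s$, and set $F_\theta=(1-\theta)^{x_i}e^{\theta Y}$ for $\theta\in[0,1]$. A direct computation gives

$$(\mathcal L+D_i\,\theta\,\partial_\theta)F_\theta=\theta\,\big(\mathcal LY-\mu_ix_i+D_iY\big)F_\theta .\tag{15}$$

**Lemma 5.2.** *Let $F=\int_{1/n}^1F_\theta\,d\theta/\theta$ and $c,\varepsilon>0$. At every point where $\mathcal LY-\mu_ix_i+D_iY\le-\varepsilon n$ and $Y\le cn$, we have*

$$\mathcal LF\le D_ie^c-\varepsilon F.$$

*Proof.* Integrating (15) against $d\theta/\theta$ gives

$$\mathcal LF\le D_i(F_{1/n}-F_1)-\varepsilon n\int_{1/n}^1F_\theta\,d\theta .$$

Now $F_{1/n}\le e^c$ and $F_1\ge0$, and $n\ge1/\theta$ on the domain of integration. ∎

### 5.2 Proof of Proposition 2.6

Consider one monoculture and drop the index $i$. Choose $s_0<s^{\rm in}$ with $\mu(s_0)>D$, and set $y_0=(s^{\rm in}-s_0)/k$. Choose $\alpha\in(D/\mu(s_0),1)$ and $\varepsilon\in(0,(1-\alpha)y_0)$.

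Start from $z=(\lceil ny_0\rceil,s_0)$, and let $\tau$ be the first time at which $X_t\le\alpha ny_0$. Before $\tau$, the right-hand side of (1) is negative at $s_0$. Hence $S_t\le s_0$ up to time $\tau$.

Take $Y=n\big((s^{\rm in}-s)/k-\varepsilon\big)$. Then $\mathcal LY-\mu x+DY=-D\varepsilon n$, and Lemma 5.2 gives $\mathcal LF\le C-D\varepsilon F$. Initially $F_\theta\le1$, so $F(z)\le\log n$. At time $\tau$,

$$\tfrac1n\log F_\theta\ge\alpha y_0\log(1-\theta)+\theta(y_0-\varepsilon),$$

and the right-hand side is positive for small $\theta>0$. So $F(Z_\tau)\ge e^{vn}$ for some $v>0$ and all large $n$. Lemma 5.1 and (CM) give $\lambda\le Ce^{-vn}$, which is the first inequality of (4).

For the last inequality, apply Lemma A.4 with $A=ns^{\rm in}/k$ and $\bar b=\mu(s^{\rm in})$. For fixed $t>0$, since $\lambda\to0$,

$$\pi(x)\le(1+o(1))\,\frac{ns^{\rm in}}{k(1-e^{-Dt})}.$$

By Jensen's inequality,

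$$\lambda t\ge\mathbb P_\pi(T_{\rm Ext}\le t)\ge q_t^{\,\pi(x)}.$$

Let $n\to\infty$ and then $t\to\infty$. Since $q_t\to D/\mu(s^{\rm in})$, this proves (4).

Finally, let $s_1^*$ be half the break-even concentration of species 2, and take

$$\mu_1(s)=D\,\frac{b+s_1^*}{s_1^*}\,\frac s{b+s}.$$

The break-even concentration of species 1 is $s_1^*$, and $\mu_1(s^{\rm in})\to D$ as $b\to0$. For small $b$, the upper bound in (4) for species 1 is smaller than the lower limit for species 2. ∎

### 5.3 Proof of Theorem 2.5

After a change of time unit, $\delta=1$ and $D<1$. Set

$$\eta=\tfrac1{100},\qquad\sigma=\tfrac1D+\eta,\qquad s^{\rm in}=(\sigma,\sigma).$$

Let $\varepsilon\in(0,10^{-3})$, $\varepsilon'=\varepsilon\log(1/\varepsilon)\ge5\varepsilon$ and $\gamma=\varepsilon^2/15$. With $\ell(y)=\min(1,y^+)$, define

$$g(a,b)=\ell\Big(\frac a\varepsilon\Big)\,\ell\Big(\frac b\varepsilon\Big)\Big[\frac1{10}+2\,\ell(2b-1)+\frac2\varepsilon\,\ell\Big(\frac{a-\eta}\varepsilon\Big)\Big]\le\frac3\varepsilon .$$

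The two species are symmetric:

$$\mu_1(s)=g(s_1,s_2),\quad k_1=\tfrac1n(1,\gamma),\qquad\mu_2(s)=g(s_2,s_1),\quad k_2=\tfrac1n(\gamma,1).$$

Assumption 2.1 holds. We will fix $\varepsilon$ small and then $n$ large. With $U^i=X^i/n$ and $W^i=\eta-S^i$, equation (1) reads

$$(W^1)'=\mu_1U^1+\gamma\mu_2U^2-1-DW^1,\tag{16}$$

and symmetrically for $W^2$.

The mechanism is the following. In the community, each species holds its own resource near $\eta$. In a monoculture the other resource is abundant, which enables a dense population to exhaust its own. If that population later becomes sparse, it divides slowly until the resource is replenished. For $D<1$, this loss outweighs the earlier gain.

#### 5.3.1 Persistence of the community

Start from $z=((n,n),(\eta,\eta))$. Let $\tau$ be the first time at which $U^1$ or $U^2$ leaves $(\varepsilon,5)$. Before $\tau$, we have $\gamma\mu_iU^i\le\varepsilon$.

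On the square $W\in[-\varepsilon,0]^2$, we have $\mu_i=1/10$ when $W^i=0$, and $\mu_i\ge2/\varepsilon$ when $W^i=-\varepsilon$. By (16), the vector field points strictly inwards on the boundary. So $W$ stays in the square up to time $\tau$.

Take $Y_i=n(W^i+1-2\varepsilon)\le n$, and let $F^i$ be the corresponding function of Lemma 5.2. Before $\tau$,

$$\mathcal LY_i-\mu_iX^i+Y_i\le n\big((1-D)W^i-\varepsilon\big)\le-\varepsilon n,$$

so $\mathcal LF^i\le e-\varepsilon F^i$. Initially $F^i\le\log n$. If $U^i\le\varepsilon$, restricting the integral to $\theta\in[1-2\varepsilon,1-\varepsilon]$ gives

$$F^i\ge\varepsilon\cdot\varepsilon^{\varepsilon n}\,e^{n(1-2\varepsilon)(1-3\varepsilon)}\ge\varepsilon\,e^{n(1-2\varepsilon')}.$$

Next, let $G^i=2^{X^i}e^{-nW^i-2n}$. By (16), $\mathcal LG^i\le(n-X^i/2)G^i$ before $\tau$. Hence, for large $n$,

$$\mathcal LG^i+G^i\le(n+1)\,4^{n+1}e^{\varepsilon n-2n}\le1 .$$

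Initially $G^i\le1$. If $U^i\ge5$, then $G^i\ge32^ne^{-2n}\ge e^n$.

Apply Lemma 5.1 to $\Phi=F^1+F^2+G^1+G^2$, with $a=8$. For large $n$ and all $t$,

$$\mathbb P_z(T_1\wedge T_2>t)\ge\tfrac12e^{-\beta_nt},\qquad\beta_n=\frac8\varepsilon\,e^{-n(1-2\varepsilon')}.\tag{17}$$

#### 5.3.2 Extinction of the monocultures

Let $\lambda=\lambda_1=\lambda_2$ and $c_0=(1-D)\eta/4$. In this subsection $C$ depends only on $D$. We prove that there is $c_\varepsilon>0$ such that, for large $n$,

$$\lambda\ge c_\varepsilon\,e^{-n(1-c_0+C\varepsilon')}.\tag{18}$$

We may assume that $\lambda\le D/2$. Since $A\le2\sigma n$, Lemma A.4 and Markov's inequality give $\pi_1(x\le Ln)\ge1/2$, for some $L$ depending only on $D$.

In the monoculture of species 1, the line $\sigma-s_2=\gamma(\sigma-s_1)$ is invariant. By (CM) it carries $\pi_1$, and on it $s_2\ge\sigma(1-\gamma)\ge1$. Start from any point of this line with $x\le Ln$, and drop the index $1$. Then $W\in[-1/D,\eta]$ and $W'=\mu U-1-DW$. The definition of $g$ gives three rules.

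- **(a)** If $U\ge\varepsilon$ and $W\le-\varepsilon$, then $\mu\ge2/\varepsilon$ and $W'\ge1$.
- **(b)** If $U\ge0.72$ and $W\le\eta-\varepsilon$, then $\mu\ge2$ and $W'\ge0.4$.
- **(c)** If $U\le0.26$ and $W\ge0$, then $\mu\le2.1$ and $W'\le-0.4$.

*Change of measure.* Choose $t_0\ge1/D$, depending only on $D$, such that

$$e^{-t_0}(2L+1+1/D)+e^{-(t_0-1/D)}/D\le\eta .$$

Let $\theta_t=\varepsilon e^{t-t_0}$, and define $t_1$ by $\theta_{t_1}=1-2\varepsilon$. By (15) with $Y=nW$,

$$\Lambda_t=(1-\theta_t)^{X_t}\exp\Big(n\theta_tW_t+n\int_0^t\theta_u\big(1-(1-D)W_u\big)du\Big)$$

is a positive bounded martingale on $[0,t_1]$. Let $\mathbb Q$ have density $\Lambda_{t_1}/\Lambda_0$. Under $\mathbb Q$, the division rate is multiplied by $1-\theta_t$ and the removal rate is divided by $1-\theta_t$.

Under $\mathbb Q$, the drift of $U_t/(1-\theta_t)$ is $\mu U_t-U_t/(1-\theta_t)$. So $v_t=U_t/(1-\theta_t)-W_t-1$ has drift $-v_t-(1-D)W_t$, and

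$$v_t=e^{-t}v_0-(1-D)\int_0^te^{-(t-u)}W_u\,du+e^{-t}\mathcal N_t,\tag{19}$$

where $\mathcal N$ is a $\mathbb Q$-martingale started from $0$. For fixed $\varepsilon$, its jumps are $O(1/n)$. Their expected number on $[0,t_1]$ is $O(n)$, because the per capita rates are bounded and $x\le Ln$. By Doob's inequality, the event $\mathcal E=\{\sup_{t\le t_1}|\mathcal N_t|\le\eta\}$ satisfies $\mathbb Q(\mathcal E)\ge1/2$ for large $n$, uniformly in the starting point.

*Paths on $\mathcal E$.* Let $\tau$ now be the first time at which $U_t\le\varepsilon$. Set $\varsigma=\tau$ if $\tau\le t_0$, and $\varsigma=t_1$ otherwise. We claim that, on $\mathcal E$,

$$U_\varsigma\le3\varepsilon,\qquad\tfrac1n\log(\Lambda_\varsigma/\Lambda_0)\le1-c_0+C\varepsilon .\tag{20}$$

First, $\frac1n\log\Lambda_0\ge-C\varepsilon$, because $\theta_0\le\varepsilon$. If $\tau\le t_0$, then $\theta_t\le\varepsilon$ up to time $\tau$. So $\frac1n\log\Lambda_\tau\le C\varepsilon$, and (20) holds.

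Suppose that $\tau>t_0$. By (a), $-\varepsilon\le W\le\eta$ on $[1/D,\tau\wedge t_1]$. By (19) and the choice of $t_0$, we have $|v_t|\le3\eta$ on $[t_0,\tau\wedge t_1]$. On this interval,

$$0.96\,(1-\theta_t)\le U_t\le1.04\,(1-\theta_t).$$

The lower bound exceeds $\varepsilon$, so $\tau>t_1$. The upper bound gives $U_{t_1}\le3\varepsilon$.

Rule (b) applies while $\varepsilon\le\theta_t\le1/4$. As $\eta/0.4<\log2$, we get $W_t\ge\eta-\varepsilon$ while $2\varepsilon\le\theta_t\le1/4$. Rule (c) applies while $\theta_t\ge3/4$. This phase lasts at least $\log1.2>\eta/0.4$, so $W_{t_1}\le0$.

Using $\theta_t\,dt=d\theta_t$, we obtain

$$\int_0^{t_1}\theta_tW_t\,dt\ge-\frac\varepsilon D-\varepsilon+(\eta-\varepsilon)\Big(\frac14-2\varepsilon\Big)\ge\frac\eta4-C\varepsilon .$$

Hence $\frac1n\log\Lambda_{t_1}\le1-c_0+C\varepsilon$, which proves the claim.

*Extinction.* The event (20) is determined at time $\varsigma$ and has $\mathbb Q$-probability at least $1/2$. Its $\mathbb P$-probability is therefore at least $\frac12e^{-n(1-c_0+C\varepsilon)}$. By Lemma A.4 with $\bar b=3/\varepsilon$, the remaining cells then die out within one unit of time with probability at least $(\varepsilon/5)^{3\varepsilon n}$. Integrating with respect to $\pi_1$,

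$$\lambda\,(t_1+1)\ge\mathbb P_{\pi_1}(T_1\le t_1+1)\ge\tfrac14\,e^{-n(1-c_0+C\varepsilon')}.$$

This is (18).

#### 5.3.3 Conclusion

Fix $\varepsilon$ such that $(C+2)\varepsilon'<c_0$, where $C$ is the constant of (18). Then fix $n$ so large that $\beta_n<\lambda$. The first assertion of the theorem follows from (17).

From now on, constants may depend on all the parameters. With $z$ as in Section 5.3.1, let

$$\alpha_j=\mathbb P_z(T_1\wedge T_2>j),\qquad w_j=\mathbb E_z\big[2^{|X_j|}\mathbf 1_{T_1\wedge T_2>j}\big].$$

By (BM), $\mathbb E_{(x,s)}[2^{|X_1|}]\le\frac12e^{-\lambda}2^{|x|}+C$. Hence $w_{j+1}\le\frac12e^{-\lambda}w_j+C\alpha_j$, and

$$w_j\le C\sum_{l\le j}2^{-(j-l)}e^{-\lambda(j-l)}\alpha_l .$$

Decompose according to the unit time interval in which the first species is lost, and apply Proposition 3.2 to the remaining one. This gives

$$\mathbb P_z(T_{\rm Ext}>j)\le\alpha_j+C\sum_{l<j}w_l\,e^{-\lambda(j-l)}\le C\sum_{l\le j}e^{-\lambda(j-l)}\alpha_l .$$

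Let $\beta\in(\beta_n,\lambda)$. By (17), the sequence $e^{\beta j}\alpha_j$ is unbounded. So for infinitely many $j$ we have $\alpha_l\le e^{\beta(j-l)}\alpha_j$ for all $l\le j$. For these $j$, $\mathbb P_z(T_{\rm Ext}>j)\le C\alpha_j$, which is the second assertion. ∎

## A Classical and simple results on the process

### A.1 Preliminary results on the flow

**Lemma A.1.** *Let $X$ be a path in $\mathbb N^d$ with locally finitely many jumps. A solution of (1) started in $\mathcal S$ stays in $\mathcal S$, and its coordinates are positive for $t>0$. If only the species of $I$ are present, with $I$ as in Proposition 3.2, then (12) holds with a constant $K$ independent of $X$.*

*Proof.* On $\mathcal S$ we have $\mu_p(s)\le Cs_r$ for $r\in R_p$. Hence

$$Ds^{\rm in}_r-C(1+|X_t|)S^r_t\le(S^r_t)'\le D(s^{\rm in}_r-S^r_t),$$

which proves the first claim.

If every pathway uses one resource, each $S^r$ solves a scalar equation whose consumption term is non-decreasing in $S^r$. Then (12) holds with $K=1$.

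Let now $I=\{i\}$. For unused resources, the difference of the two solutions decays exactly at rate $D$. For $p\in\mathcal P_i$ and $r\in R_p$,

$$e^{Dt}(S^r_t-\hat S^r_t)=s_r-\hat s_r-k_{p,r}\Delta_t,\qquad\Delta_t=\int_0^te^{Du}X^i_u\big(\mu_p(S_u)-\mu_p(\hat S_u)\big)du .$$

Let $c=\max_{r\in R_p}|s_r-\hat s_r|/k_{p,r}$. If $\Delta_t>c$, then $S^r_t<\hat S^r_t$ for all $r\in R_p$, and so $\Delta'_t\le0$. Thus $\Delta_t\le c$ for all $t$, and by symmetry $|\Delta_t|\le c$. This gives (12). ∎

### A.2 Preliminary results on the jumps

The per capita rates are bounded on $\mathcal S$, so the process does not explode.

**Lemma A.2.** *Inequality (BM) holds. In particular, $\mathbb E_z|X_t|\le e^{-D_*t}|x|+A$.*

*Proof.* For $u\le t$, let $\theta_u=\theta e^{-D_*(t-u)}$ and $G(u,x,s)=(1+\theta_u)^{|x|}e^{\theta_u|s|/\kappa}$. Then

$$\begin{aligned}\frac{(\partial_u+\mathcal L)G}G={}&\frac{\theta_u}{1+\theta_u}\sum_i(D_*-D_i)x_i+\theta_u\sum_ix_i\sum_{p\in\mathcal P_i}\mu_p\Big(1-\frac{|k_p|}\kappa\Big)\\&+\frac{\theta_u}\kappa\big((D_*-D)|s|+D|s^{\rm in}|\big)\ \le\ AD_*\theta_u .\end{aligned}$$

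By localization and Fatou's lemma,

$$\mathbb E_z[G(t,Z_t)]\le e^{A(\theta-\theta_0)}\,G(0,z).$$

Since $|s|/\kappa\le A$, this yields (BM). For the last claim, use $1+\theta|X_t|\le(1+\theta)^{|X_t|}$ and let $\theta\to0$. ∎

**Lemma A.3.** *The laws of $(X_u)_{u\le t}$ under $\mathbb P_{(x,s)}$ and $\mathbb P_{(x,\hat s)}$ are equivalent. Moreover, $\mathbb P_{(x,s)}(X_1=y)>0$ whenever every species present in $y$ is present in $x$.*

*Proof.* Given the sequence of jump types, the jump times have a density. It is the product of the rates at the jumps, multiplied by the exponential of minus the integrated total rate. By Lemma A.1, at every positive time the division and removal rates of every species present are positive. So the set on which this density is positive does not depend on $s$, and every finite sequence of jumps of species present has positive probability. ∎

**Lemma A.4.** *Consider the monoculture of species $i$, and let $\bar b\ge\sup_{\mathcal S}b_i$. Let $q_t$ be the probability that a linear birth and death process with rates $\bar b$ and $D_i$, started from one individual, is extinct at time $t$. Then*

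$$\mathbb P_z(T_i\le t)\ge q_t^{\,x_i},\qquad(e^{-\lambda_it}-e^{-D_*t})\,\pi_i(x_i)\le A .$$

*Moreover, $q_1\ge D_i(1-e^{-D_i})/(\bar b+D_i)$ and $q_t\to\min(1,D_i/\bar b)$ as $t\to\infty$.*

*Proof.* The cell number is obtained by thinning the births of the linear process, which gives the first inequality. The second follows from Lemma A.2 and $\mathbb E_{\pi_i}[X^i_t]=e^{-\lambda_it}\pi_i(x_i)$. The bound on $q_1$ corresponds to the first event being a death before time $1$. The limit of $q_t$ is the classical extinction probability. ∎

## B Theorems of [He93] and [Nu81]

We write $r(Q)$ and $r_{\rm ess}(Q)$ for the spectral radius and the essential spectral radius of a bounded operator $Q$. If $r_{\rm ess}(Q)<r(Q)$, the spectrum on the circle of radius $r(Q)$ consists of finitely many isolated eigenvalues of finite algebraic multiplicity.

**Theorem B.1** ([He93, Corollary 1]). *Let $Q$ be a bounded operator on a complex Banach space $(\mathcal B,\|\cdot\|)$, and let $|\cdot|$ be a second norm on $\mathcal B$. Assume that the image of the unit ball under $Q$ is totally bounded for $|\cdot|$. Assume also that*

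$$\|Q^jf\|\le r_j\|f\|+C_j|f|\qquad\text{for all }j\ge1\text{ and }f\in\mathcal B,$$

*with $\liminf_jr_j^{1/j}<r(Q)$. Then $r_{\rm ess}(Q)\le\liminf_jr_j^{1/j}$.*

**Theorem B.2** ([Nu81, Corollary 2.2]). *Let $Q$ be a bounded operator on a real Banach space, preserving a closed cone whose linear span is dense. If $r_{\rm ess}(Q)<r(Q)$, then $r(Q)$ is an eigenvalue of $Q$ with an eigenvector in the cone. It is also an eigenvalue of the adjoint of $Q$, with an eigenvector in the dual cone.*
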